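\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\hP}{\hat P}
\newcommand{\hh}{\hat h}
\newcommand{\ho}{h^{\mathrm{obs}}}
\newcommand{\tT}{\tilde T}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Rm}{R_{\mathrm{mle}}}

\title{\textbf{Maximum Likelihood for Populations of Parameters:\\ Optimal Rates in Every Sample Regime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $N$ coins have biases drawn from an unknown distribution $P^\star$ on $[0,1]$, and that each coin is tossed $t$ times. Vinayak, Kong, Valiant and Kakade showed that the maximum likelihood estimator (MLE) of $P^\star$ attains the minimax rate in earth mover's distance for $t\le N^{2/9-\epsilon}$. Later work enlarged this range.

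We remove the restriction altogether. For all $N$, $t$ and $q\in[1,\infty)$, the MLE has Wasserstein-$q$ risk $\mathcal O_q\big(\frac1t+\frac1{\sqrt{t\log 2N}}+N^{-1/(2q)}\big)$, which is the minimax rate. It is also rate optimal, for all $N$ and $t$, when the biases are fixed. For $q=1$ and $1\ll t\ll N/\log N$ we find the exact leading constant of the minimax risk. The MLE is within a factor $2$ of it, and loses a factor of at least $4/3$ when $\log N\ll t\le N^{o(1)}$. We also prove the conjecture of Vinayak et al.\ on the Bernstein coefficients of Chebyshev polynomials.
\end{abstract}

\section{Introduction}
Many studies measure a large number of individuals a few times each, and ask how an individual trait is distributed over the population. Lord's work on test scores~\cite{Lor69} is a classical example. The standard estimator is the nonparametric MLE, which needs no tuning. Its known guarantees, however, require the population to be polynomially larger than the number of measurements per individual. \emph{Is the MLE optimal whatever the relation between the two?}

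We show that it is optimal in rate, and that it is not always optimal in the leading constant.

\subsection{Problem set-up and summary of results}
We observe independent counts $X_i\sim\mathrm{Binomial}(t,p_i)$, $i=1,\dots,N$. For a \emph{random population}, the $p_i$ are independent draws from $P^\star$, and the target is $P^\star$. For a \emph{fixed population}, the $p_i\in[0,1]$ are arbitrary, and the target is $P_N:=\frac1N\sum_i\delta_{p_i}$. In both cases the MLE is
\[
\hP\in\arg\max_Q\ \sum_{i=1}^N\log\int_0^1\binom t{X_i}y^{X_i}(1-y)^{t-X_i}\,dQ(y),
\]
where $Q$ ranges over the distributions on $[0,1]$.

\medskip\noindent\textbf{Our Contribution:} We determine the worst-case error of $\hP$ up to constants, with no condition on $N$ or $t$.

\begin{theorem}[Informal statement]\leavevmode
\begin{itemize}
\item For a random population, the Wasserstein-$q$ risk of the MLE and the minimax risk are both of order $\frac1t+\frac1{\sqrt{t\log 2N}}+N^{-1/(2q)}$.
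\item For a fixed population, both are of order $\frac1t+\frac1{\sqrt{t\log(2+N/\sqrt t)}}$.
\item For a random population, $q=1$ and $\log N\ll t\ll N/\log N$, the minimax risk is asymptotic to $\frac{\pi}{4\sqrt{t\log(N/\sqrt t)}}$. The risk of the MLE is asymptotically at most twice this. It is at least $4/3$ times this if also $t=N^{o(1)}$.
\end{itemize}
\end{theorem}

Table~\ref{tab} compares the first statement with earlier guarantees. The case $q>1$ answers a question raised in~\cite{VKVK19}. Proposition~\ref{prop:coef} proves the coefficient bound conjectured in that paper, with the conjectured constant.

\begin{table}[ht]
\centering
\caption{Ranges in which the MLE is shown to be rate optimal}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|}\hline
\textbf{Analysis}&\textbf{Range of $t$}&\textbf{Loss}\\\hline
\cite{VKVK19}&$t\le N^{2/9-\epsilon}$&$W_1$\\
\cite{MMRS25}&$t\le N^{1/4-\epsilon}$&$W_1$\\
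\cite{VKVK19} with the approximation of \cite{HS21}&$t\le N^{1/2}/\mathrm{polylog}\,N$&$W_1$\\
This paper&all $t$&$W_q$, $1\le q<\infty$\\\hline
\end{tabular}
\end{table}

\subsection{Outline}
Section~\ref{sec:rel} reviews earlier work, and Section~\ref{sec:main} states our results. Section~\ref{sec:proofs} proves the rates for the MLE, and Section~\ref{sec:disc} lists what remains open. The coefficient bounds, the lower bounds and the leading constants are proved in the appendix.

\section{Related Works}\label{sec:rel}
Tian, Kong and Valiant~\cite{TKV17} obtained the optimal error $1/t$ for $t\lesssim\log N$ by matching moments. Vinayak et al.~\cite{VKVK19} proved the bound $1/t+1/\sqrt{t\log N}$ for the MLE when $t\le N^{2/9-\epsilon}$, with a matching lower bound, and conjectured the range $t\le N^{2/3-\epsilon}$. Musco, Musco, Rosenblatt and Singh~\cite{MMRS25} reached $N^{1/4-\epsilon}$ through the decay of Chebyshev coefficients, and $N^{1-\epsilon}$ conditionally on a conjecture of~\cite{VKVK19}. Han and Shiragur~\cite{HS21} approximated Lipschitz functions to accuracy $\mathcal O(1/\sqrt{t\log t})$ with bounded Bernstein coefficients, and noted that this enlarges the range. Inserted in the argument of~\cite{VKVK19}, their approximation reaches $N^{1/2}$ up to logarithms. That argument uses only the $\ell_1$ error of the fitted law of $X_i$. Even with the sharper bound on this error in Lemma~\ref{lem:ent} below, it stops near $N^{2/3}$.

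To go further we use the optimality conditions of the MLE. These are due to Lindsay~\cite{Lin83}, and their consequences for means and variances are discussed in~\cite{Lin95}. Our Lemma~\ref{lem:stab} starts from van de Geer's inequality for convex models~\cite{vdG00}. It then uses a transport argument in the spirit of the Wasserstein continuity of entropy~\cite{PW16}.

Lower bounds from local moment matching appear in~\cite{HJW18}, and Wasserstein-$q$ rates for deconvolution in~\cite{DM13}. The spectrum of the binomial kernel is classical (see~\cite{DKS08}). It was recently used to estimate smooth mixing densities~\cite{LK26} and a sign functional~\cite{ZA26}. Counting the atoms of the MLE as zeros of an analytic function is an idea of Polyanskiy and Wu~\cite{PW20}. Han, Shen and Wu~\cite{HSW26} split that function into an empirical fluctuation and an estimation error for Gaussian mixtures, and we use a similar splitting in Lemma~\ref{lem:atoms}.

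\section{Main Results}\label{sec:main}
\textbf{Notation:} Let $B_s(x)=\binom tsx^s(1-x)^{t-s}$ for $s=0,\dots,t$. The \emph{fingerprint} of a measure $Q$ is the vector $h^Q_s=\int B_s\,dQ$. The observed fingerprint $\ho_s$ is the fraction of coins with $s$ heads, and $\hh:=h^{\hP}$. We set
\[
M:=N/\sqrt t,\qquad \psi(u):=(1+u)\log(1+u)+(1-u)\log(1-u)=\sum_{r\ge1}\frac{u^{2r}}{r(2r-1)} .
\]
The function $\psi$ is convex on $[0,1]$, with $\psi(1)=\log4$ and $u^2\le\psi(u)\le u^2+\frac25u^4$. Logarithms are natural. The letters $C,c$ denote positive constants that depend only on their subscripts and may change from line to line.

\medskip\noindent\textbf{MLE Objective:} $\hP$ maximizes $\sum_s\ho_s\log h^Q_s$. A maximizer exists by compactness but need not be unique. Our results hold for every rule that selects one from the data.

\medskip\noindent\textbf{Wasserstein Distance:} $W_q(P,Q)$ is the $L^q$ distance between the quantile functions of $P$ and $Q$. Equivalently, it is the minimum of $(\E|Y-Y'|^q)^{1/q}$ over couplings. The distance $W_1$ also equals the $L^1$ distance between the distribution functions, and the supremum of $\int f\,d(P-Q)$ over $1$-Lipschitz $f$.

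\subsection{All sample regimes}
\begin{theorem}[Random population]\label{thm:rand}
For all $N,t\ge1$, $q\in[1,\infty)$ and $P^\star$,
\begin{equation}\label{eq:rand}
\E\,W_q(P^\star,\hP)\le C_q\Big(\frac1t+\frac1{\sqrt{t\log2N}}+N^{-1/(2q)}\Big).
\end{equation}
Moreover, for $e^{-\sqrt N}\le\delta<1$, with probability at least $1-\delta$,
\[
W_1(P^\star,\hP)\le C\Big(\frac1t+\frac1{\sqrt{t\log2N}}+\sqrt{\frac{\log(2/\delta)}N}\Big).
\]
\end{theorem}

For $q=1$, the rate $1/\sqrt{t\log N}$ therefore persists up to $t=N/\log N$. Beyond that point the MLE has the rate of an oracle that sees the $p_i$. We deduce Theorem~\ref{thm:rand} from a stronger statement.

\begin{theorem}[Fixed population]\label{thm:fix}
For all $N,t\ge1$, $q\in[1,\infty)$ and $p_1,\dots,p_N\in[0,1]$,
\begin{equation}\label{eq:fix}
\E\,W_q(P_N,\hP)\le C_q\Big(\frac1t+\frac1{\sqrt{t\log(2+M)}}\Big).
\end{equation}
\end{theorem}

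Neither bound can be improved for any pair $(N,t)$.

\begin{theorem}[Lower bounds]\label{thm:low}
For all $N,t\ge1$ and $q\in[1,\infty)$, every estimator has worst-case $W_q$ risk at least $c$ times the bracket in~\eqref{eq:rand} for random populations, and at least $c$ times the bracket in~\eqref{eq:fix} for fixed populations.
\end{theorem}

\begin{remark}[\textbf{Empirical Estimator}]
The empirical distribution of the $X_i/t$ estimates $P_N$ with error $\mathcal O_q(t^{-1/2})$. It is therefore rate optimal for fixed populations once $t\gtrsim N^2$. The MLE improves on this bound whenever $1\ll t\ll N^2$.
\end{remark}

\subsection{The leading constant}
For random populations and the loss $W_1$, let $R^*$ be the minimax risk and $\Rm$ the worst-case risk of the MLE. For $M>1$, define $k_*\in(0,t]$ by
\[
t\,\psi(k_*/t)=\min\{\log M,\ t\log4\}.
\]
Thus $k_*=t$ when $M\ge4^t$, and $k_*\sim\sqrt{t\log M}$ when $t/\log N\to\infty$. Informally, $k_*$ is the number of Chebyshev moments that the data reveal.

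\begin{theorem}[Leading constant]\label{thm:const}
Let $N,t\to\infty$ with $t\log N=o(N)$. Then:
\begin{enumerate}
\item[(a)] $R^*=(1+o(1))\,\pi/(4k_*)$.
\item[(b)] $\Rm\le(2+o(1))R^*$.
\item[(c)] If also $t/\log N\to\infty$ and $\log t=o(\log N)$, then $\Rm\ge(\frac43-o(1))R^*$.
\end{enumerate}
\end{theorem}

The estimator that attains (a) is explicit. The loss in (c) occurs because the MLE has too few atoms.

\section{Proofs of the Upper Bounds}\label{sec:proofs}
We split a Lipschitz test function into a part of low degree and a small remainder. The first part is controlled by a coupling of $\hP$ with the data. Only the remainder is controlled through fingerprints.

Counts are compared in the metric
\[
d(a,b):=|\sqrt a-\sqrt b|+|\sqrt{t-a}-\sqrt{t-b}|=|u(a)-u(b)|,\qquad u(a):=\sqrt a-\sqrt{t-a}.
\]
For a distribution $P$, let $D(P)$ and $V(P)$ be the minima of $\E\,d(S,S')$ and of $\E|S-S'|/t$ over couplings of $S\sim\ho$ and $S'\sim h^P$. Since $u'\ge t^{-1/2}$, we have $V\le D/\sqrt t$. We also write
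\[
\phi(a,b):=a\log(a/b)-a+b,\qquad \ell(a,y):=\phi(a,ty)+\phi(t-a,t-ty),
\]
with $\phi(0,b)=b$ and $\phi(a,0)=\infty$ for $a>0$. Then $B_s(y)=B_s(s/t)e^{-\ell(s,y)}$. The inequality $\log x\le x-1$ gives $(\sqrt a-\sqrt b)^2\le\phi(a,b)\le(a-b)^2/b$.

\subsection{Coupling the MLE with the data}
Call $(S,Y)$ a \emph{$Q$-pair} if $Y\sim Q$, the law of $Y$ given $S=s$ is $B_s(y)\,dQ(y)/h^Q_s$, and
\begin{equation}\label{eq:mgf}
\E[z^S\mid Y]\le(1-Y+Yz)^t\qquad\text{for all }z>0.
\end{equation}
Drawing $Y\sim Q$ and then $S\sim\mathrm{Binomial}(t,Y)$ gives a $Q$-pair with $S\sim h^Q$. Let
\[
\Gamma(x):=\sum_{s:\,\ho_s>0}\frac{\ho_s}{\hh_s}B_s(x).
\]

\begin{lemma}\label{lem:pair}
We have $\Gamma\le1$ on $[0,1]$, with equality on the support of $\hP$. There is a $\hP$-pair with $S\sim\ho$. Every $Q$-pair satisfies, conditionally on $Y=y$ and for $r>0$,
\begin{gather*}
\E S=ty,\qquad \E(S-ty)^2\le ty(1-y),\qquad \E|S/t-y|^r\le C_rt^{-r/2},\\
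\E\,d(S,ty)\le2,\qquad \Pr(d(S,ty)\ge r)\le2e^{-r^2/2}.
\end{gather*}
\end{lemma}
\begin{proof}
The derivative of the objective at $\hP$ towards $\delta_x$ is $\Gamma(x)-1$, so $\Gamma\le1$. Since $\int\Gamma\,d\hP=1$, equality holds on the support. Give $(S,Y)$ the law $(\ho_s/\hh_s)B_s(y)\,d\hP(y)$. Its marginals are $\ho$ and $\hP$, the law of $Y$ given $S$ is as required, and
\[
\E[z^S\mid Y=y]=(1-y+yz)^t\,\Gamma\Big(\frac{yz}{1-y+yz}\Big)\le(1-y+yz)^t.
\]
For any $Q$-pair, expanding~\eqref{eq:mgf} at $z=1$ gives the mean and variance statements. The bound on $\E\,d(S,ty)$ follows from $|\sqrt a-\sqrt b|\le|a-b|/\sqrt b$. By~\eqref{eq:mgf}, the Chernoff bound $e^{-\ell(a,y)}$ holds for both tails of $S$. The other two claims follow from $\ell(a,y)\ge2t(a/t-y)^2$ and $\ell(a,y)\ge d(a,ty)^2/2$.
\end{proof}

\subsection{Bound on polynomial test functions}
Let $\tT_m(x)=T_m(2x-1)$ be the shifted Chebyshev polynomial. For $m\le t$ write $\tT_m=\sum_jC(t,m,j)B_j$. The next proposition is proved in Appendix~\ref{app:coef}. Its second part is the conjecture of~\cite{VKVK19}.

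\begin{proposition}\label{prop:coef}\leavevmode
\begin{enumerate}
\item If $g=\sum_sb_sB_s$ has degree at most $k\le t$ and $|g|\le1$ on $[0,1]$, then
\[
\max_s|b_s|\le\Lambda_k:=\min\big\{\sqrt{2t},\ \sqrt\pi+k\sqrt{2/t}\big\}\,e^{t\psi(k/t)/2}\le Ce^{k^2/t}.
\]
\item $|C(t,m,j)|\le e^{m^2/t}$ for all $0\le m,j\le t$.
\end{enumerate}
\end{proposition}

We also use the generalized Jackson kernels~\cite[Ch.~7]{DL93}. For each $r\ge1$ and each integer $k\ge1$, there is an even probability density $\mathcal J_k$ on $[-\pi,\pi]$ that is a trigonometric polynomial of degree at most $k$ and satisfies $\int|\xi|^r\mathcal J_k(\xi)\,d\xi\le C_rk^{-r}$.

\begin{lemma}\label{lem:test}
Let $f$ be $1$-Lipschitz on $[0,1]$. Let $g$ be a polynomial of degree at most $k\le t$ with $\|f-g\|_\infty\le A/k$. For every distribution $P$ and every real $K\in(0,k]$,
\[
\Big|\int g\,d(\hP-P)\Big|\le C\Big(\frac Kt+V(P)+\frac{(1+A)\Lambda_k}K\|\hh-h^P\|_1\Big).
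\]
\end{lemma}
\begin{proof}
There is a polynomial $f_K$ of degree at most $K$ such that, on $[0,1]$,
\[
|f-f_K|\le C/K,\qquad|f_K'|\le C,\qquad|f_K''|\le CK.
\]
For $K<1$ take $f_K=f(0)$. Otherwise extend $f$ by constants and convolve $f(\frac12+\cos\theta)$ with $\mathcal J_{\lfloor K\rfloor}$. The result has the form $f_K(\frac12+\cos\theta)$. Its first derivative in $\theta$ is bounded by $1$, and its second by $K$ (Bernstein's inequality). The claim follows because $\arccos(x-\frac12)$ has two bounded derivatives on $[0,1]$.

For any $Q$-pair, Taylor's formula and Lemma~\ref{lem:pair} give $|\E f_K(S/t)-\E f_K(Y)|\le CK/t$. Apply this to the $\hP$-pair with $S\sim\ho$ and to the $P$-pair with $S\sim h^P$. We get $|\int f_K\,d(\hP-P)|\le CK/t+CV(P)$.

The remainder $g-f_K=\sum_sb_sB_s$ has degree at most $k$ and is bounded by $(A+C)/K$. Its integral against $\hP-P$ is $\sum_sb_s(\hh_s-h^P_s)$, and Proposition~\ref{prop:coef} bounds the $b_s$.
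\end{proof}

\subsection{Concentration of fingerprints}
\begin{lemma}\label{lem:conc}
For a fixed population, $D=D(P_N)$ satisfies $\E D\le2M^{-1/2}$ and $\Pr(D>\E D+r)\le e^{-cNr^2}$ for $r>0$.
\end{lemma}
\begin{proof}
Let $F_i$ be the distribution function of $u(X_i)\in[-\sqrt t,\sqrt t]$. Then
\[
D=\int_{-\sqrt t}^{\sqrt t}\Big|\frac1N\sum_i\big(\mathbf 1\{u(X_i)\le v\}-F_i(v)\big)\Big|\,dv.
\]
With $X_i'$ an independent copy of $X_i$, we have $\int F_i(1-F_i)=\frac12\E\,d(X_i,X_i')\le2$. By Cauchy--Schwarz, $\E D\le(2\sqrt t\cdot2/N)^{1/2}$.

Replacing $X_i$ by $X_i'$ changes $D$ by at most $d(X_i,X_i')/N$. So the $i$th Doob martingale difference of $D$ is bounded by $(d(X_i,tp_i)+2)/N$. By Lemma~\ref{lem:pair} it is conditionally sub-Gaussian with parameter $C/N$, and the tail bound follows.
\end{proof}

\subsection{Bound on the fitted fingerprint}
The next bound is deterministic. Its constant does not depend on $t$, which lets us treat arbitrarily slow growth of $M$.

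\begin{lemma}\label{lem:stab}
For every distribution $P$, we have $\|\hh-h^P\|_1\le10\,D(P)^{1/4}$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $a,a'\ge0$ be integers and let $b\ge0$ satisfy $\phi(a,b)<\infty$. Put $\delta=|\sqrt a-\sqrt{a'}|$ and $\rho=|\sqrt a-\sqrt b|$. We claim that
\begin{equation}\label{eq:elem}
\min\{1,\phi(a',b)-\phi(a,b)\}\le9\delta(1+\rho).
\end{equation}
We may assume $a\ne a'$ and $\delta(1+\rho)<1/9$. From $1\le|a-a'|\le\delta(2\sqrt a+\delta)$ we get $\sqrt a>1/(3\delta)>3(1+\rho)$. Hence $|a-a'|\le3\delta\sqrt a$ and $\sqrt b\ge\frac23\sqrt a$, so $|\log(a/b)|\le3\rho/\sqrt a$. Therefore
\[
\phi(a',b)-\phi(a,b)=\phi(a',a)+(a'-a)\log(a/b)\le9\delta^2+9\delta\rho,
\]
which proves~\eqref{eq:elem}.

\emph{Step 2.} Write $h=h^P$ and $r_s=\hh_s/(\hh_s+h_s)$, omitting indices where both terms vanish. Integrating $\Gamma\le1$ against $P$ gives $\sum_s\ho_sh_s/\hh_s\le1$. By Jensen's inequality, $\sum_s\ho_sr_s\ge\frac12$. On the other hand,
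\[
\sum_sh_sr_s=\frac12-\frac14\sum_s\frac{(\hh_s-h_s)^2}{\hh_s+h_s}\le\frac12-\frac18\|\hh-h\|_1^2.
\]
So if $(S,S')$ attains $D=D(P)$, then $\|\hh-h\|_1^2\le8\,\E[r_S-r_{S'}]$.

\emph{Step 3.} Put $L_Q(s)=h^Q_s/B_s(s/t)=\int e^{-\ell(s,y)}dQ(y)$, and
\[
\alpha=\min\{1,L_{\hP}(S')/L_{\hP}(S)\},\qquad\beta=\min\{1,L_P(S)/L_P(S')\}.
\]
The denominators are almost surely positive. Since $r=L_{\hP}/(L_{\hP}+L_P)$, we have $r_{S'}\ge\alpha\beta\,r_S$. Hence $r_S-r_{S'}\le(1-\alpha)+(1-\beta)$.

Given $(S,S')$, draw $Y$ from $B_S(y)\,d\hP(y)/\hh_S$. Then $(S,Y)$ is the pair of Lemma~\ref{lem:pair}, and
\[
\frac{L_{\hP}(S')}{L_{\hP}(S)}\ge\E\big[e^{-(\ell(S',Y)-\ell(S,Y))}\,\big|\,S,S'\big].
\]
Use $(1-e^{-x})_+\le\min\{1,x_+\}$, and apply~\eqref{eq:elem} to both terms of $\ell$. Then use $\min\{1,x\}\le\sqrt x$ and Cauchy--Schwarz. This gives
\[
\E(1-\alpha)\le\E\min\{1,\,9\,d(S,S')(1+d(S,tY))\}\le3\sqrt{3D}.
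\]
The same argument with the $P$-pair $(S',Y')$ bounds $\E(1-\beta)$. Thus $\|\hh-h\|_1^2\le48\sqrt{3D}\le100\sqrt D$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:fix} and~\ref{thm:rand}}
\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Compare both $\hP$ and $P_N$ with the empirical distribution of the $X_i/t$. Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:crude}
\E\,W_{2q}(P_N,\hP)\le C_qt^{-1/2}.
\end{equation}
This settles the case $M<e^{32}$. Otherwise choose
\[
k=\min\big\{t,\lfloor\sqrt{t\log M/32}\rfloor\big\},\qquad K=\sqrt t\,M^{-1/32}.
\]
Then $K\le\sqrt t/2\le k$ and $\Lambda_k\le CM^{1/32}$.

For a distribution $Q$, let $Q^{(k)}$ be the law of $\frac12(1+\cos(\Theta+\xi))$. Here $\Theta\in[0,\pi]$ satisfies $\frac12(1+\cos\Theta)\sim Q$, and $\xi\sim\mathcal J_k$ is independent, with $r=2q$. Then $W_{2q}(Q,Q^{(k)})\le C_q/k$. For $1$-Lipschitz $f$ we have $\int f\,dQ^{(k)}=\int g\,dQ$, where $g$ is a polynomial of degree at most $k$ that does not depend on $Q$, and $\|f-g\|_\infty\le C_q/k$. Lemmas~\ref{lem:test} and~\ref{lem:stab} give, with $D=D(P_N)$,
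\begin{equation}\label{eq:det}
W_1(P_N^{(k)},\hP^{(k)})\le C_qt^{-1/2}\big(M^{-1/32}+D+M^{1/16}D^{1/4}\big).
\end{equation}
By Lemma~\ref{lem:conc}, the right side has expectation at most $C_qt^{-1/2}M^{-1/32}$. By~\eqref{eq:crude}, we also have $\E\,W_{2q}(P_N^{(k)},\hP^{(k)})\le C_qt^{-1/2}$.

H\"older's inequality for quantile functions gives $W_q\le W_1^aW_{2q}^{1-a}$ with $a=1/(2q-1)$. Taking expectations and removing the smoothing,
\[
\E\,W_q(P_N,\hP)\le C_q/k+C_qt^{-1/2}M^{-a/32}.
\]
This implies~\eqref{eq:fix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Condition on the $p_i$ and apply Theorem~\ref{thm:fix}. On $[0,1]$ we have $W_q^q\le W_1$, and $\E\,W_1(P^\star,P_N)\le\frac12N^{-1/2}$. If $t\le N$, then $M\ge\sqrt N$, so $\log(2+M)\ge\frac12\log2N$. If $t>N$, then~\eqref{eq:fix} is at most $C_qN^{-1/2}$. This proves~\eqref{eq:rand}.

For the probability bound we may assume $\sqrt N\ge e^{32}$. If $t>N$, Lemma~\ref{lem:pair} gives $W_1(P^\star,\hP)\le t^{-1/2}+V(P^\star)$, and the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality bounds $V(P^\star)$.

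If $t\le N$, Lemma~\ref{lem:conc} gives $D(P_N)\le CN^{-1/4}$ with probability at least $1-\delta/2$. The derivation of~\eqref{eq:det} is deterministic and remains valid with $M$ replaced throughout by $\sqrt N$. On this event it yields $W_1(P_N,\hP)\le C/t+C/\sqrt{t\log N}$. The DKW inequality bounds $W_1(P^\star,P_N)$.
\end{proof}

\section{Discussion and Future Directions}\label{sec:disc}
The rate of the MLE is now known for all $N$, $t$ and finite $q$. We have not determined its exact leading constant. In the regime of Theorem~\ref{thm:const}(c), its ratio to the minimax constant lies between $4/3$ and $2$. We also do not know whether (c) extends to $t$ polynomial in $N$. Unequal numbers of tosses are another natural direction, since Lemma~\ref{lem:pair} uses a common $t$.

\appendix
\section{Proof of Proposition~\ref{prop:coef}}\label{app:coef}
\subsection{General polynomials}
As in~\cite{VKVK19}, we bound a generating function on a circle, but we choose the circle according to $s$. The coefficients $b_0=g(0)$ and $b_t=g(1)$ are at most $1$ in modulus. For $0<s<t$ put $x=s/t$, $\sigma=2\sqrt{x(1-x)}$ and $u=k/t$. Then $b_sB_s(x)$ is the $s$th Fourier coefficient of
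\[
H(\omega)=\sum_jb_jB_j(x)e^{ij\omega}=(1-x+xe^{i\omega})^t\,g\Big(\frac{xe^{i\omega}}{1-x+xe^{i\omega}}\Big).
\]
Bernstein's growth inequality~\cite[Ch.~4]{DL93} states that $|g(\zeta)|\le(R+\sqrt{R^2-1})^k$ for complex $\zeta$, where $R=|\zeta|+|1-\zeta|$. With $v=\sigma|\sin(\omega/2)|$ we have $|1-x+xe^{i\omega}|^2=1-v^2$ and $R=(1-v^2)^{-1/2}$. Hence
\[
|H(\omega)|\le(1+v)^{(t+k)/2}(1-v)^{(t-k)/2}\le e^{t\psi(u)/2}\,e^{-t(v-u)^2/2}.
\]
The last step is Pinsker's inequality for Bernoulli laws with means $\frac{1+u}2$ and $\frac{1+v}2$. Since $v\ge\sigma|\omega|/\pi$ on $[-\pi,\pi]$, the average of the last factor is at most $\min\{1,(u+\sqrt{\pi/(2t)})/\sigma\}$. Finally, $B_s(s/t)\ge1/(\sigma\sqrt{2t})$ by~\cite[Lemma~17.5.1]{CT06}. This gives $|b_s|\le\Lambda_k$. The bound $\Lambda_k\le Ce^{k^2/t}$ follows from $\psi(u)\le1.4u^2$.

\subsection{Chebyshev polynomials}
Write $c_m=C(t,m,j)$ and $y=2j/t-1$, so that $c_0=1$ and $c_1=y$. If $|y|=1$ then $|c_m|=1$, so assume $|y|<1$ and $m\ge1$. The operator $f\mapsto t(2x-1)f+2x(1-x)f'$ sends $B_j$ to $tyB_j$. It sends $\tT_m$ to $\frac12[(t-m)\tT_{m+1}+(t+m)\tT_{m-1}]$. Comparing coefficients gives
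\[
(t-m)(c_{m+1}-yc_m)=-(t+m)(c_{m-1}-yc_m),\qquad1\le m<t.
\]
Following Sonin's method, consider $E_m=c_m^2-2yc_mc_{m-1}+c_{m-1}^2$. Then $E_1=1-y^2$, and
\[
E_m=(1-y^2)c_m^2+(c_{m-1}-yc_m)^2,\qquad E_{m+1}=(1-y^2)c_m^2+(c_{m+1}-yc_m)^2.
\]
So $E_{m+1}\le(\frac{t+m}{t-m})^2E_m$, and therefore $|c_m|\le\prod_{i=1}^{m-1}\frac{t+i}{t-i}$.

Put $\mu=m-\frac12$. The function $\psi'(u)=\log\frac{1+u}{1-u}$ is nonnegative and convex on $[0,1)$, so
\[
\log|c_m|\le t\psi(\mu/t)\le\frac{\mu^2}t+\frac{2\mu^4}{5t^3}.
\]
If $2\mu^3\le5t^2$, this is at most $(\mu^2+\mu)/t\le m^2/t$. For $t\le4$ the only other case is $t=m=4$, where the product equals $35<e^4$.

Now let $t\ge5$ and $2\mu^3>5t^2$. Put $w=(2t/5)^{1/3}\ge2^{1/3}$, so that $u=m/t\ge1/w$. The function $u^2/2-u^4/5$ increases on $[0,1]$, so the first part of the proposition gives
\[
\frac{m^2}t-\log|c_m|\ge t\Big(\frac{u^2}2-\frac{u^4}5\Big)-\frac12\log2t\ge\frac{5w}4-\frac1{2w}-\frac12\log(5w^3).
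\]
The right side exceeds $0.02$ at $w=2^{1/3}$. Its derivative is $(5w^2-6w+2)/(4w^2)>0$. This completes the proof.\qed

\section{Proof of Theorem~\ref{thm:low}}
Since $W_q\ge W_1$, we work with $W_1$ except for the last term of~\eqref{eq:rand}. We write $\TV$ for half the $\ell_1$ distance. Given an integer $n_0\ge1$, put
\[
n=\min\{n_0,t+1\},\qquad\eta=\tfrac14\max\{1/t,\ 1/\sqrt{n_0t}\}.
\]
Take a block of points $a,a+\eta,\dots,a+n\eta$ in $[\frac14,\frac34]$. Let $\mu^0$ and $\mu^1$ put mass $2^{1-n}\binom nr$ at $a+r\eta$, for even and for odd $r$ respectively. Then $h_s^{\mu^0}-h_s^{\mu^1}$ is $\pm2^{1-n}$ times an $n$th finite difference of $B_s$. It vanishes if $n=t+1$. If $n\le t$, compare the coefficients of $v^nw^n$ in
\[
\sum_s\frac{B_s(x+v)B_s(x+w)}{B_s(x)}=\Big(1+\frac{vw}{x(1-x)}\Big)^t.
\]
With Cauchy--Schwarz this gives, on $[\frac14,\frac34]$,
\[
\Big(\sum_s|B_s^{(n)}(x)|\Big)^2\le n!^2\binom tn(x(1-x))^{-n}\le(16nt/3)^n.
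\]
Hence $\TV(h^{\mu^0},h^{\mu^1})\le(\eta/2)^n(16nt/3)^{n/2}\le3^{-n}$.

\medskip\noindent\textbf{Random populations.} Take $n_0=\lceil\log_22N\rceil$. The two laws of the data are within total variation $\frac12$, while $W_1(\mu^0,\mu^1)\ge\eta$. Le Cam's two-point bound gives risk at least $\eta/4$. For the last term, use the two distributions on $\{0,1\}$ with means $\frac12\pm\frac1{8\sqrt N}$. They are at $W_q$ distance $(4\sqrt N)^{-1/q}$, and their data laws are within total variation $\frac12$ by Pinsker's inequality.

\medskip\noindent\textbf{Fixed populations.} Take $n_0=\lceil\log_2(2+4M)\rceil$. Let $J=\lfloor\sqrt{t/n}\rfloor$ if $n\le t$, and $J=1$ otherwise. The grid $\frac14+\eta\mathbb Z$ contains $J$ disjoint blocks in $[\frac14,\frac34]$. Assign the coins to blocks deterministically, at most $\lceil N/J\rceil$ to each. Draw independent fair bits $\sigma_j$. Then draw the biases in block $j$ independently from that block's $\mu^{\sigma_j}$.

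The two possible laws of the data of a block coincide if $n=t+1$. Otherwise they are within total variation
\[
(1+2M\sqrt n)3^{-n}\le(1+2M)2^{-n}\le\tfrac12.
\]
Let $(\sigma',p')$ be a copy of $(\sigma,p)$ that is conditionally independent given the data. Then $\Pr(\sigma_j\ne\sigma_j')$ is at least the Bayes error for $\sigma_j$, which is at least $\frac14$. On this event, each $p_i$ in block $j$ is at distance at least $\eta$ from every $p'_l$. So $\E\,W_1(P_N,P_N')\ge\eta/4$. By the triangle inequality, every estimator has average risk at least $\eta/8$.\qed

\section{Proof of Theorem~\ref{thm:const}}
We fix $\eps\in(0,\frac1{10})$, take $N$ large, and let $\eps\to0$ at the end. The \emph{angle} of $x\in[0,1]$ is the $\theta\in[0,\pi]$ with $x=x(\theta):=\frac12(1+\cos\theta)$. Thus $\tT_m(x)=\cos m\theta$. The assumptions give $M\ge\sqrt N$, $k_*/\sqrt t\to\infty$ and $k_*^2\le t\log N=o(N)$.

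\subsection{Spectrum of the binomial kernel}
For an integer $b\ge0$, let $A_b$ be the $\mathrm{Beta}(b+\frac12,b+\frac12)$ law. Its angle has density proportional to $\sin^{2b}\theta$. Let $\Phi_m$ be its orthonormal polynomials. The beta-binomial spectrum~\cite{DKS08} is given by
\begin{equation}\label{eq:svd}
\sum_s\frac{B_s(x)B_s(x')}{h_s^{A_b}}=\sum_{m=0}^t\lambda_{m,b}\Phi_m(x)\Phi_m(x'),\qquad\lambda_{m,b}=\prod_{i=0}^{m-1}\frac{t-i}{t+2b+1+i}.
\end{equation}
For $b=0$ and $m\ge1$ we have $\Phi_m=\sqrt2\,\tT_m$. Also $\lambda_{m,b}\le\lambda_m:=\lambda_{m,0}=\binom{2t}{t+m}/\binom{2t}t$. The Chernoff bound and $\binom{2t}t\ge4^t/(2\sqrt t)$ give
\begin{equation}\label{eq:tail}
\sum_{k\le m\le t}\lambda_m\le2\sqrt t\,e^{-t\psi(k/t)}\le2\sqrt t\,e^{-k^2/t},\qquad0\le k\le t.
\end{equation}
Write $\tau_m(Q)=\int\tT_m\,dQ$. Integrating~\eqref{eq:svd} in both variables, we get for distributions $Q,Q'$
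\begin{equation}\label{eq:chi}
\|h^Q-h^{Q'}\|_1^2\le\sum_s\frac{(h_s^Q-h_s^{Q'})^2}{h_s^{A_0}}=2\sum_{m=1}^t\lambda_m(\tau_m(Q)-\tau_m(Q'))^2.
\end{equation}
The next lemma is a standard covering argument (see~\cite{vdG00}).

\begin{lemma}\label{lem:ent}
For a random population with $t\le N$ and $N$ large, $\E\|\hh-h^{P^\star}\|_1\le CM^{-1/2}\log N$.
\end{lemma}
\begin{proof}
Let $h=h^{P^\star}$ and $n=\min\{t,\lceil\sqrt{10t\log N}\rceil\}$. Sort distributions into at most $(3N^5)^n$ classes by rounding $\tau_1,\dots,\tau_n$ to multiples of $N^{-5}$. Choose one fingerprint $g$ from each class. By~\eqref{eq:tail} and~\eqref{eq:chi}, every fingerprint in the class is within $N^{-4}$ of $g$ in $\ell_1$.

If $\hP$ lies in the class of $g$, then $\prod_i(g_{X_i}+N^{-4})/h_{X_i}\ge1$. By Markov's inequality for the square root, this has probability at most
\[
\Big(\sum_s\sqrt{g_sh_s}+N^{-2}\sqrt{t+1}\Big)^N\le\exp\big(1-N\|g-h\|_1^2/8\big).
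\]
A union bound gives $\E\|\hh-h\|_1\le C\sqrt{n\log N/N}$, which implies the claim.
\end{proof}

\subsection{Upper bounds in (a) and (b)}
Let $k=\lfloor(1-\eps)k_*\rfloor$. By convexity of $\psi$, we have $\Lambda_k\le C\sqrt{\log N}\,M^{(1-\eps)/2}$.

Let $f$ be $1$-Lipschitz. Then $f(x(\theta))=\sum_ma_m\cos m\theta$ is $\frac12$-Lipschitz. Parseval's identity gives $\sum_mm^2a_m^2\le\frac12$, as observed in~\cite{MMRS25}. The Favard--Akhiezer--Krein theorem~\cite{Kor91} states that, with $\rho_m=\frac{m\pi}{2k}\cot\frac{m\pi}{2k}\in[0,1]$,
\begin{equation}\label{eq:fav}
\|f-g\|_\infty\le\frac\pi{4k},\qquad g:=a_0+\sum_{m=1}^{k-1}\rho_ma_m\tT_m.
\end{equation}

The statistic $\hat\tau_m=\frac1N\sum_iC(t,m,X_i)$ is unbiased for $\tau_m=\tau_m(P^\star)$, with variance at most $\Lambda_m^2/N$. Let $\hat Q$ be the signed measure whose angle has density $\frac1\pi(1+2\sum_{m=1}^{k-1}\rho_m\hat\tau_m\cos m\theta)$. By~\eqref{eq:fav} and Cauchy--Schwarz,
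\[
\sup_f\int f\,d(\hat Q-P^\star)\le\frac\pi{4k}+\Big(\sum_{m=1}^{k-1}\frac{(\hat\tau_m-\tau_m)^2}{m^2}\Big)^{1/2}.
\]
Split the last sum at $m=\sqrt t$. Its expectation is at most
\[
\frac CN+\frac{C\Lambda_k^2}{N\sqrt t}\le\frac CN+\frac{CM^{-\eps}\log N}t=o(k_*^{-2}).
\]
The supremum is the $L^1$ distance between the distribution functions of $\hat Q$ and $P^\star$. Clip the former to $[0,1]$ and rearrange it increasingly. Neither step increases this distance~\cite{CFG09}, and the result defines a probability distribution. Hence $R^*\le(1+o(1))\pi/(4k)$.

For the MLE, apply Lemma~\ref{lem:test} to the polynomial in~\eqref{eq:fav}, with $P=P^\star$ and $K=\sqrt t\,M^{-\eps/4}$. Using Lemma~\ref{lem:ent} and $\E V(P^\star)\le N^{-1/2}$, we obtain
\[
\Rm\le\frac\pi{2k}+\frac C{\sqrt N}+\frac{C(\log N)^{3/2}M^{-\eps/4}}{\sqrt t}=\frac{\pi+o(1)}{2k}.
\]
Together with the lower bound in (a), this proves (b).

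\subsection{Lower bound in (a)}
We use Assouad's method. Let $k=\lceil(1+2\eps)k_*\rceil$ and $J=\lceil\sqrt t\rceil$. Split $[\frac\pi2-\eps,\frac\pi2+\eps]$ into equal intervals $I_1,\dots,I_J$. Let $w_j$ be the Fej\'er kernel of degree $\lfloor\eps k_*\rfloor$, normalized as a probability density on the circle and centered at the midpoint of $I_j$.

For $\sigma\in\{0,1\}$, put mass $\frac{2\pi}kw_j(\theta)$ at each point $\theta=(2l+\sigma)\pi/k$, $0\le l<k$. Let $\mu_j^\sigma$ be the image of this measure under $x(\cdot)$. Quadrature on $k$ equally spaced points is exact for trigonometric polynomials of degree less than $k$. So $\mu_j^\sigma$ is a probability distribution, and $\tau_m(\mu_j^0)=\tau_m(\mu_j^1)$ for $m<(1+\eps)k_*$. At distance $\xi$ from its center, $w_j\le C/(\eps k_*\xi^2)$. Since $k_*/J\to\infty$, the middle half of $I_j$ carries mass $1-o(1)$.

For $\sigma\in\{0,1\}^J$ define
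\[
P_\sigma=\eps A_0+\frac{1-\eps}J\sum_j\mu_j^{\sigma_j}.
\]
Suppose $\sigma$ and $\sigma'$ differ in one coordinate. If $(1+\eps)k_*>t$, their fingerprints coincide. Otherwise $t\psi((1+\eps)k_*/t)\ge(1+\eps)\log M$ by convexity, and~\eqref{eq:tail} and~\eqref{eq:chi} give
\[
\chi^2(h^{P_{\sigma'}},h^{P_\sigma})\le\frac{16\sqrt t}{\eps J^2}M^{-1-\eps}=o(1/N).
\]
In both cases the two data laws are within total variation $o(1)$.

Define, for $\theta\in[0,\pi]$,
\[
f_j(x(\theta))=\tfrac12\cos\eps\cdot\min\{\mathrm{dist}(\theta,\tfrac{2\pi}k\mathbb Z),\ \mathrm{dist}(\theta,I_j^c)\}.
\]
Since $|x'(\theta)|\ge\frac12\cos\eps$ on each $I_j$, every sum $\sum_j\pm f_j$ is $1$-Lipschitz in $x$. Thus $W_1(Q,P_\sigma)\ge\sum_j|\int f_j\,d(Q-P_\sigma)|$ for every $Q$. Flipping $\sigma_j$ changes $\int f_j\,dP_\sigma$ by at least
\[
\Delta=(1-\eps-o(1))\frac{\pi\cos\eps}{2kJ}.
\]
By the two-point bound, for any estimator $Q$ each summand has expectation at least $(1-o(1))\Delta/2$ on average over $\sigma$. Hence $R^*\ge(1-\eps-o(1))\pi\cos\eps/(4k)$, which completes (a).

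\subsection{Proof of (c)}
Put $\kappa=\sqrt{t\log N}\sim k_*$. Fix $b\ge1$ so that the angle density $w\propto\sin^{2b}\theta$ of $A_b$ satisfies
\begin{equation}\label{eq:window}
\int_{\pi/4}^{3\pi/4}w(\theta)\sin\theta\,d\theta>1-\eps.
\end{equation}
Write $h=h^{A_b}$. Both $\max_s1/h_s$ and $\max_{m\le t}\|\Phi_m\|_\infty$ are bounded by a power of $t$ that depends only on $b$ (see~\cite[Thm.~7.32.1]{Sze75} for the latter). In the present regime they are therefore $N^{o(1)}$.

\begin{lemma}\label{lem:atoms}
Let $P^\star=A_b$, and let $I\subset(0,\pi)$ be a fixed closed interval of positive length. With probability tending to $1$, the number $n(I)$ of support points of $\hP$ with angle in $I$ is at most $(1+3\eps)\kappa|I|/(2\pi)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ent} and Markov's inequality, we may work on the event
\[
\|\ho-h\|_1+\|\hh-h\|_1\le N^{-1/2}\,t\log^2N=N^{-1/2+o(1)}.
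\]
Consider the entire, $2\pi$-periodic function
\[
G(z)=\Gamma(x(z))-1=\sum_s(\ho_s/\hh_s-1)B_s(x(z)).
\]
Since $\sum_s|B_s(x(z))|=\cosh^t(\operatorname{Im}z)$, we have everywhere
\begin{equation}\label{eq:Gup}
|G(z)|\le N^{-1/2+o(1)}e^{t(\operatorname{Im}z)^2/2}.
\end{equation}
We show that this bound is nearly attained at height $y=(1+2\eps)\kappa/t$, and then count zeros.

Put $\Omega=\cosh^ty$. Then $\Omega=e^{ty^2/2}N^{-o(1)}$, because $ty^4=o(\log N)$. For $\operatorname{Im}z=y$ we have $G=Z-R+\mathcal O(N^{-1+o(1)}\Omega)$, where
\[
Z=\sum_s\frac{\ho_s-h_s}{h_s}B_s(x(z)),\qquad R=\sum_s\frac{\hh_s-h_s}{h_s}B_s(x(z)).
\]

\emph{The term $R$.} By~\eqref{eq:svd}, $R=\sum_{m=1}^t\lambda_{m,b}e_m\Phi_m(x(z))$ with $e_m=\int\Phi_m\,d\hP$. Also $\sum_{m=1}^t\lambda_{m,b}e_m^2=\chi^2(\hh,h)\le N^{-1+o(1)}$. Use~\eqref{eq:tail} and the growth bound $|\Phi_m(x(z))|\le e^{my}\|\Phi_m\|_\infty$. The $m$th term of $R$ is then at most
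\[
N^{o(1)}\,\Omega\,e^{-(m-ty)^2/(2t)}\min\{N^{-1/2},e^{-m^2/(2t)}\}.
\]
Treating $m\le(1+\eps)\kappa$ and $m>(1+\eps)\kappa$ separately gives $|R|\le N^{-1/2-\eps^2/2+o(1)}\Omega$.

\emph{The term $Z$.} It is the average of the independent variables $\xi_i-1$, where $\xi_i=B_{X_i}(x(z))/h_{X_i}$. These satisfy $\E\xi_i=1$, $\E|\xi_i|=\Omega\to\infty$ and $|\xi_i|\le N^{o(1)}\Omega$. So the real or the imaginary part of $\xi_i$ has standard deviation at least $\Omega/2$. The Berry--Esseen theorem gives, unconditionally,
\[
\Pr\big(|Z|\le t^{-2}N^{-1/2}\Omega\big)\le Ct^{-2}+N^{-1/2+o(1)}.
\]
By a union bound, with probability tending to $1$,
\begin{equation}\label{eq:Glow}
|G(\theta+iy)|\ge N^{-1/2-o(1)}e^{ty^2/2}\qquad\text{for all }\theta\in t^{-1}\mathbb Z\cap[0,\pi].
\end{equation}

\emph{Counting zeros.} By Lemma~\ref{lem:pair}, $G\le0$ on the real line, and $G$ vanishes at the angles $\theta_l\in I$ of the support points. These zeros are thus at least double. They are finite in number, since $G\not\equiv0$.

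Let $y_1=(1+3\eps)\kappa/t$. The function $\tanh(\pi z/(4y_1))$ has modulus $1$ on the boundary of the strip $|\operatorname{Im}z|\le y_1$, and its only zero in the strip is $0$. Hence $G(z)/\prod_l\tanh^2(\pi(z-\theta_l)/(4y_1))$ is bounded and analytic in the strip. The maximum principle with~\eqref{eq:Gup} and~\eqref{eq:Glow} gives, at each grid point $\theta$,
\begin{equation}\label{eq:green}
2\sum_l\gamma(\theta-\theta_l)\le\frac{t(y_1^2-y^2)}2+o(\log N),\qquad\gamma(v):=-\log\Big|\tanh\frac{\pi(v+iy)}{4y_1}\Big|.
\end{equation}
The first term on the right is at least $\eps\log N$. The function $\gamma$ is a fixed positive, even, integrable function of $v/y_1$ that decreases in $|v|$. Termwise integration of $\log\coth\zeta=2\sum_{r\text{ odd}}e^{-2r\zeta}/r$ gives $\int\gamma=\pi(y_1-y)$.

Sum~\eqref{eq:green} over the grid points of a fixed interval $I'\subset(0,\pi)$ that contains $I$ in its interior. Since $1/t\ll y_1\ll1$, each $\theta_l$ contributes $(2+o(1))\,t\pi(y_1-y)$ to the left side. Therefore
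\[
n(I)\le(1+o(1))\frac{|I'|\,t(y_1+y)}{4\pi}=\big(1+\tfrac52\eps+o(1)\big)\frac{\kappa|I'|}{2\pi}.
\]
Taking $|I'|$ close enough to $|I|$ proves the lemma.
\end{proof}

We now build distributions that the data cannot distinguish from $A_b$. For an integer $k\in[(1+3\eps)\kappa,(1+4\eps)\kappa]$, let $Q_k$ put mass $\frac{2\pi}kw(\theta)$ at each angle $\theta\in\frac{2\pi}k\mathbb Z\cap(0,\pi)$. By exactness of the quadrature, $Q_k$ is a probability distribution and $\int\Phi_m\,dQ_k=0$ for $1\le m<k-2b$. So~\eqref{eq:svd} and~\eqref{eq:tail} give $\chi^2(h^{Q_k},h)=o(1/N)$. The data laws under $Q_k$ and $A_b$ are thus within total variation $o(1)$, uniformly in $k$.

Let $F_k$, $F$ and $\hat F$ be the distribution functions of the angle under $Q_k$, $A_b$ and $\hP$. Put $a=2\pi/\kappa$, and define the truncated loss
\[
\mathcal L_k=\frac12\int_{\pi/4}^{3\pi/4}\min\{aw,|F_k-\hat F|\}\sin\theta\,d\theta\le\min\{a,W_1(Q_k,\hP)\}.
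\]
Then $\Rm\ge\E_{A_b}\mathcal L_k-o(a)$ for each $k$. It suffices to bound the average of $\mathcal L_k$ over $k$ from below.

The trapezoid rule gives $F_k-F=\frac{2\pi}kw\,U_k+\mathcal O(k^{-2})$, where $U_k=\frac12-\{k\theta/2\pi\}$ and $\{\cdot\}$ is the fractional part. Hence, with $e=(F-\hat F)/(aw)$, we have on $[\frac\pi4,\frac{3\pi}4]$
\[
|F_k-\hat F|\ge aw\,(|U_k+e|-C\eps).
\]
For almost every $\theta$, Weyl's theorem shows that $U_k$ equidistributes in $[-\frac12,\frac12]$ as $k$ runs over its range. For $U$ uniform on that interval, $\E\min\{1,|U+e|\}\ge\frac14+\min\{e^2,\frac14\}$. The functions $U\mapsto\min\{1,|U+e|\}$ are all $1$-Lipschitz, so their averages converge uniformly in $e$. By dominated convergence,
\begin{equation}\label{eq:avg}
\operatorname*{avg}_k\mathcal L_k\ge\frac a2\int_{\pi/4}^{3\pi/4}\Big(\frac14+\min\Big\{e^2,\frac14\Big\}-C\eps\Big)w\sin\theta\,d\theta.
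\end{equation}

By~\eqref{eq:window}, we can split $[\frac\pi4,\frac{3\pi}4]$ into finitely many intervals $I$ so that the lower Riemann sum of $w\sin\theta$ exceeds $1-\eps$. With probability tending to $1$, the bound of Lemma~\ref{lem:atoms} holds for all of them. Between consecutive atoms of $\hP$ we have $e'=1/a-ew'/w$, which is $(1+o(1))/a$ wherever $|e|\le\frac12$. So for $v\le\frac12$, the set $\{\theta\in I:|e|\le v\}$ has length at most
\[
(n(I)+1)\,2va\,(1+o(1))\le2v(1+4\eps)|I|.
\]
It follows that
\[
\int_I\min\{e^2,\tfrac14\}\,d\theta\ge|I|\int_0^{1/2}2v\big(1-2v(1+4\eps)\big)\,dv\ge\big(\tfrac1{12}-\eps\big)|I|.
\]
Inserting this in~\eqref{eq:avg} gives $\Rm\ge\frac a2(\frac13-C\eps)=(1-C\eps)\frac\pi{3\kappa}$. Since $R^*\sim\pi/(4\kappa)$ by (a), this proves (c).\qed

\end{document}
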